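\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Tub}{\operatorname{Tub}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Critical orbits and equivariant category]{Equivariant category does not control the least number of critical orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An invariant smooth function on a closed $G$-manifold $M$ has at least $\cat_G(M)$ critical orbits. We show that, for every non-trivial compact Lie group $G$, the least number of critical orbits is not bounded above by any function of $\cat_G(M)$.

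For all $m\geq2$ and $n\geq5$ we construct a smooth action of $\Z/m$ on $S^n$ which is equivariantly homotopy equivalent to a rotation, and so has category $2$, but whose least number of critical orbits is $n+1$. Its fixed set is a knotted $(n-2)$-sphere. No semi-free action with such a fixed set needs more critical orbits. For $n\geq 6$, four suffice when the fixed sphere has codimension at least three. We give similar examples for the circle.
\end{abstract}

\maketitle

This paper concerns the sharpness of the equivariant Lusternik--Schnirelmann inequality
$$\cat_G(M)\leq\Crit_G(M).$$
Without a group action, the problem of how close the least number of critical points comes to the category goes back to F.~Takens \cite{Tak68}. The two questions that arise there also make sense with an action. Is $\Crit_G(M)$ bounded in terms of $\cat_G(M)$? Is it an invariant of the equivariant homotopy type? We answer both in the negative for every non-trivial compact Lie group. We have not found the equivariant questions stated in print, and we claim nothing about the trivial group.

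Section~\ref{seccrit} contains the general bounds. The lower bound, Proposition~\ref{lower}, rests on one observation. A function with few critical orbits gives a cover of the orbit space by few charts, and these charts can be pulled back to \emph{any} cyclic branched cover of the orbit space, including covers of which the given action knows nothing up to homotopy. The upper bounds are in Proposition~\ref{upper}.

In Section~\ref{secspheres} we construct a knot whose cyclic branched covers of order prime to $\ell$ are standard spheres, while its cover of order $\ell$ is an essential manifold (Theorem~\ref{knot}). The main result, Theorem~\ref{main}, follows: there are periodic diffeomorphisms of $S^n$ with $\cat_G=2$ and $\Crit_G=n+1$. Corollary~\ref{allgroups} and Theorem~\ref{circle} treat other groups.

Manifolds and actions are smooth unless stated otherwise, and corners are rounded when necessary. Categories are not normalized: they count open sets. Homology has integer coefficients unless others are shown. The less elementary results that we quote are stated in the appendix.

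\section{Critical orbits}\label{seccrit}

\subsection{Equivariant category}

Let $G$ be a compact Lie group and $M$ a closed $G$-manifold.

\begin{definition}
1) The \emph{equivariant category} $\cat_G(M)$ is the least number of invariant open sets which cover $M$ and whose inclusions are $G$-homotopic to maps with values in a single orbit.

2) $\Crit_G(M)$ is the least number of critical orbits of an invariant smooth function on $M$. Degenerate critical orbits are allowed.
\end{definition}

Equivariant category and the inequality $\cat_G\leq\Crit_G$ were developed by E.~Fadell \cite{Fad85}, M.~Clapp and D.~Puppe \cite{ClPu86}, and W.~Marzantowicz \cite{Mar89}; see also \cite{Bar93,CoGr12}. The number $\cat_G(M)$ depends only on the $G$-homotopy type of $M$. It is studied for polar actions in \cite{HuTo09}, and compared with the category of orbifolds in \cite{AnCo22}.

For the trivial group there are several converses to the inequality. Takens \cite{Tak68} and W.~Singhof \cite{Sin79} obtained sharpness results, for critical points and for covers by balls, under hypotheses on connectivity and dimension. O.~Cornea \cite{Cor98} showed that for a $2$-connected manifold the inequality becomes sharp up to one after multiplication by a large disc. See \cite[Chapter 7]{CLOT03} for an account.

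\begin{example}\label{linear}
Let $U\neq0$ be an orthogonal representation and $S^U$ its one-point compactification. The height function has only the two poles as critical points, so $\cat_G(S^U)=\Crit_G(S^U)=2$. When $G=\Z/m$ and $U=\C\oplus\R^{n-2}$, with $G$ acting faithfully on $\C$ and trivially on $\R^{n-2}$, we call this action a \emph{rotation} of $S^n$.
\end{example}

\subsection{Tubes}

\begin{definition}
A \emph{tube} in $M$ is an invariant open set which is $G$-diffeomorphic to $G\times_HU$, for a closed subgroup $H$ and an orthogonal representation $U$ of $H$. We write $\Tub_G(M)$ for the least number of tubes that cover $M$.
\end{definition}

By the slice theorem every orbit lies in a tube. Covers of a related kind are used by M.~Fontaine and J.~Montaldi \cite{FoMo17}. The following is the usual Lusternik--Schnirelmann argument; we record it because we need its deformations to be diffeomorphisms.

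\begin{proposition}\label{tubes}
We have $\cat_G(M)\leq\Tub_G(M)\leq\Crit_G(M)$.
\end{proposition}

\begin{proof}
A tube deforms onto its central orbit, which gives the first inequality.

Let $f$ be an invariant function with finitely many critical orbits, and put $M^b=\{f\leq b\}$. The negative gradient flow $\varphi_s$ of an invariant metric consists of equivariant diffeomorphisms, so it carries tubes to tubes. We show by induction on the critical values that $M^b$ is covered by as many tubes as it contains critical orbits.

Let $a$ be a critical value, and let $T$ be a union of tubes, one around each critical orbit of level $a$. The compact set $M^a\setminus T$ is sent by $\varphi_1$ into $\{f<a\}$, hence into $M^{b'}$ for some $b'<a$. Thus $M^a\subset T\cup\varphi_1^{-1}(M^{b'})$, and the induction hypothesis gives the required cover of $M^a$. By compactness the same tubes cover $M^{a+\varepsilon}$ for some $\varepsilon>0$. If $b\geq a$ is below the next critical value, then $\varphi_s(M^b)\subset M^{a+\varepsilon}$ for large $s$, and we pull the cover back by $\varphi_s$.
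\end{proof}

\subsection{Branched covers}

Here we establish the lower bound. Throughout, $n\geq5$.

A \emph{knot} is a pair $(O,F)$ consisting of a homotopy $n$-sphere $O$ and an embedded sphere $F\cong S^{n-2}$. We write $O=E\cup(D^2\times F)$. The \emph{exterior} $E$ has the homology of a circle, and $H_1(E)$ is generated by the meridian $S^1\times\{x\}$.

Gluing $D^2\times F$ to the $d$-fold cyclic cover of $E$ gives the \emph{cyclic branched cover} $q\colon O(d)\to O$. It is a closed oriented manifold. The group $\Z/d$ acts on it, by rotating $D^2$ near $F$ and freely outside $F$, and $q$ is the orbit map.

\begin{definition}
An open set $X\subset O$ is a \emph{chart} of the knot if either $X$ is homeomorphic to $\R^n$ and misses $F$, or the pair $(X,X\cap F)$ is homeomorphic to $(\R^n,\R^{n-2})$.
\end{definition}

\begin{lemma}\label{lift}
For every $d\geq1$, the components of the preimage in $O(d)$ of a chart are simply connected.
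\end{lemma}

\begin{proof}
This is clear for a chart which misses $F$. Let $X$ be a chart of the other kind and put $X'=q^{-1}(X)$.

By the Thom isomorphism, $H_2(X,X\setminus F)\cong H_0(X\cap F)=\Z$ is generated by a small normal disc. Since $X$ is contractible, the boundary $\nu$ of this disc generates $H_1(X\setminus F)=\pi_1(X\setminus F)\cong\Z$. As $\nu$ is a meridian, $X'\setminus F$ is connected, and its fundamental group is generated by a lift of $\nu^d$. This lift bounds a normal disc in $X'$. Finally $X'\cap F$ is a submanifold of codimension two, so $X'$ is connected and $\pi_1(X'\setminus F)\to\pi_1(X')$ is onto.
\end{proof}

A closed connected oriented $n$-manifold $N$ will be called \emph{essential} if, for some discrete group $P$, there is a map $N\to BP$ which sends $[N]$ to a non-zero class of $H_n(P;\Q)$. The next lemma is classical; the proof is that of A.~S.~Schwarz \cite{Sch66}.

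\begin{lemma}\label{essential}
If an essential $n$-manifold is covered by $c$ open sets with simply connected components, then $c\geq n+1$.
\end{lemma}

\begin{proof}
The principal $P$-bundle induced on $N$ is trivial over each of the open sets. The trivializations and a partition of unity define an equivariant map from its total space to the $c$-fold join $P*\dots*P$. So $N\to BP$ factors up to homotopy through $(P*\dots*P)/P$, a complex of dimension $c-1$.
\end{proof}

We say that a closed $G$-manifold $M$ \emph{lies over} the knot $(O,F)$ if there is a homeomorphism $M/G\to O$ under which the image of every tube is a chart. The two lemmas and Proposition~\ref{tubes} give:

\begin{proposition}\label{lower}
Suppose that $M$ lies over a knot $(O,F)$ of dimension $n$, and that $O(d)$ is essential for some $d$. Then
$$\Crit_G(M)\geq\Tub_G(M)\geq n+1.$$
\end{proposition}

\begin{example}\label{over}
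The $\Z/m$-manifold $O(m)$ lies over $(O,F)$. Indeed, a tube is either $\Z/m\times\R^n$ or the representation $\C\oplus\R^{n-2}$ with a faithful action on $\C$, and in both cases its quotient is a chart. Notice that the integer $d$ of Proposition~\ref{lower} need not be related to $m$.
\end{example}

\subsection{Upper bounds}

In this subsection, a \emph{cobordism} is a compact connected $n$-manifold $V$ with two non-empty connected ends $\partial_\pm V$. The ends may have boundary, in which case the remaining \emph{side} of $V$ is a product. Functions on $V$ are constant on each end, and restrict on the side to the projection onto an interval. The merging of critical points below is due to Takens \cite{Tak68}.

\begin{lemma}\label{merge}
Let $f$ be a Morse function on a cobordism $V$, with no critical point of index $0$ or $n$. Suppose that the critical points of each index lie on one level, and that these levels increase with the index. If $r$ different indices occur, then $f$ can be changed in the interior of $V$ into a function with at most $r$ critical points.
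\end{lemma}

\begin{proof}
Consider the critical level of index $\lambda$. Its regular part is connected. For $\lambda\leq n-2$, it is the complement of spheres of codimension at least two in a regular level, which is itself obtained from $\partial_-V$ by surgeries of codimension at least two. For $\lambda=n-1$, it is the complement of a finite set in $\partial_+V$.

In Morse coordinates the level contains a straight segment through each of its critical points. Joining these segments in the regular part, we get a smoothly embedded arc $J$ which lies in the level, in the interior of $V$, and contains all the critical points of index $\lambda$.

There is a map $V\to V$, equal to the identity outside a small neighbourhood of $J$, which collapses $J$ to a point $x$ and restricts to a diffeomorphism $V\setminus J\to V\setminus\{x\}$. Since $f$ is constant on $J$, it descends to a continuous function which is smooth and regular on a punctured neighbourhood of $x$. Apply Theorem~\ref{smoothing} at $x$, and repeat for each index.
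\end{proof}

\begin{proposition}\label{upper}
Let a finite group $G$ act on a closed connected $n$-manifold $M$, freely outside a fixed set $F$ diffeomorphic to $S^k$, where $1\leq k\leq n-2$.

1) We have $\Crit_G(M)\leq n+1$.

2) If $M$ is a homotopy sphere, $n\geq6$ and $k\leq n-3$, then $\Crit_G(M)\leq4$.
\end{proposition}

\begin{proof}
Let $h\colon F\to[-1,1]$ be the height function. On an invariant tubular neighbourhood of $F$, with points $(x,v)$ where $x\in F$ and $|v|<1$, put
$$f_0(x,v)=h(x)\,(1-|v|^2).$$
This invariant function has exactly two critical points, the poles of $F$.

Choose $0<\rho^2<\delta<1$. Remove from $M$ the set on which $|v|<\rho$ or $|f_0|>1-\delta$; it is an open disc bundle over $F$. What remains is an exterior $\widetilde V$ of $F$, on which $G$ acts freely. It is a cobordism. Its ends, given by $f_0=\pm(1-\delta)$, are the normal sphere bundles over two $k$-discs of $F$, and $f_0$ is regular along its side $|v|=\rho$. The quotient $V=\widetilde V/G$ is a cobordism too.

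By the rearrangement and cancellation theorems for handles \cite{Mil65}, $V$ carries a Morse function as in Lemma~\ref{merge} which agrees with $f_0$ near the boundary. The lemma leaves at most $n-1$ critical points. We lift the resulting function to $\widetilde V$ and extend it by $f_0$. This proves 1).

Under the hypotheses of 2), $\widetilde V$ is simply connected by general position. By Alexander duality the inclusion of a normal sphere is a homology equivalence, hence a homotopy equivalence. So $V$ is an $h$-cobordism of dimension at least six. The normal form lemma in the proof of the $s$-cobordism theorem \cite{Ker65b} then allows us to use only the indices $2$ and $3$, and Lemma~\ref{merge} leaves at most two critical points in $V$.
\end{proof}

\section{Actions on spheres}\label{secspheres}

In this section we fix $n\geq5$ and a prime $\ell\geq5$. A group is \emph{superperfect} if its homology vanishes in degrees $1$ and $2$. This is the case for the fundamental group of a homology $n$-sphere.

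\subsection{A wreath product}

By Corollary~\ref{esssphere} there is an essential homology $n$-sphere $\Sigma_0$. Let $\Pi$ be its fundamental group; then $[\Sigma_0]$ is non-zero in $H_n(\Pi;\Q)$.

Let $A=SL_2(\F_\ell)$ and let $g\in A$ be an element of order $\ell$. The group $A$ is perfect, and its only proper normal subgroups are central. Its Sylow subgroups are cyclic or quaternionic, so it is superperfect. It acts transitively on the projective line $\Omega$ over $\F_\ell$. We put
$$P=\Pi^\Omega\rtimes A,$$
and identify $\Pi$ with one of the factors. The group $P$ is finitely presented, and it is generated by $\Pi$ and $A$.

\begin{lemma}\label{group}
1) The group $P$ is superperfect.

2) If $d$ is prime to $\ell$, the only quotient of $P$ in which $g^d$ is central is the trivial group.

3) The map $H_n(\Pi;\Q)\to H_n(P;\Q)$ is injective.
\end{lemma}

\begin{proof}
1) The group $\Pi^\Omega$ is superperfect by the K\"unneth formula. The Lyndon--Hochschild--Serre spectral sequence then gives $H_i(P)\cong H_i(A)=0$ for $i=1,2$.

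2) The element $g^d$ normally generates $A$. In the quotient of $P$ by the normal closure of $A$, all the factors of $\Pi^\Omega$ have the same image. Distinct factors commute, so this image is abelian, and it is trivial because $\Pi$ is perfect. Thus $g^d$ normally generates $P$. A quotient in which $g^d$ is central is therefore cyclic, hence trivial by 1).

3) Since $A$ is finite, $H_n(P;\Q)$ is the space of $A$-coinvariants of $H_n(\Pi^\Omega;\Q)$. The sum of the maps to $H_n(\Pi;\Q)$ induced by all the projections is $A$-invariant, and it provides a left inverse.
\end{proof}

\begin{lemma}\label{sigma}
There are a compact acyclic $(n+1)$-manifold $Z$ with boundary a homology sphere $\Sigma$, and an epimorphism $\phi\colon\pi_1(\Sigma)\to P$, such that $\pi_1(\Sigma)\to\pi_1(Z)$ is onto and $\phi_*[\Sigma]\neq0$ in $H_n(P;\Q)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{kervaire} there is a homology $n$-sphere $\Sigma_A$ with fundamental group $A$. Put $\Sigma_1=\Sigma_0\#\Sigma_A$, and let $Z$ be the product of $[0,1]$ with the complement of an open disc in $\Sigma_1$. Then $Z$ is acyclic, $\Sigma=\Sigma_1\#(-\Sigma_1)$, and $\pi_1(\Sigma)\to\pi_1(Z)$ is onto.

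Let $\phi$ be induced by the collapse $\Sigma\to\Sigma_1$ followed by $\Pi*A\to P$. The class $\phi_*[\Sigma]$ is the sum of the images of $[\Sigma_0]$ and $[\Sigma_A]$. The first is rationally non-zero by Lemma~\ref{group}, and the second is torsion because $A$ is finite.
\end{proof}

\subsection{A knot}

The construction in this subsection follows M.~Kervaire's method of realizing knot groups by surgery \cite{Ker65}. We keep track, in addition, of the cyclic covers and of the fundamental class.

\begin{theorem}\label{knot}
There is a knot $(O,F)$ of dimension $n$ such that $O(d)$ is diffeomorphic to $S^n$ for every $d$ prime to $\ell$, while $O(\ell)$ is essential.
\end{theorem}

\begin{proof}
Let $B_0$ be the boundary connected sum of $S^1\times D^n$ and $Z$. Its boundary is
$$Y_0=(S^1\times S^{n-1})\#\Sigma.$$
Let $t$ be the generator of $\pi_1(S^1)$. Sending $t$ to $t$ and using $\phi$, we get an epimorphism
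$$\pi_1(Y_0)=\langle t\rangle*\pi_1(\Sigma)\longrightarrow\Gamma=\langle t\rangle\times P.$$
The exponent of $t$ defines cyclic covers of all the spaces below. We denote the $d$-fold cover by a superscript $(d)$, and use coefficients in $\Lambda=\Z[t^{\pm1}]$ for the homology of the infinite cyclic cover.

The infinite cyclic cover of $Y_0$ is obtained from $\R\times S^{n-1}$ by replacing discs with homology discs. Hence
$$H_1(Y_0;\Lambda)=H_2(Y_0;\Lambda)=0.$$
Also $H^2(Y_0;\Z/2)=0$, so $Y_0$ is a spin manifold.

\smallskip
\emph{Changing the fundamental group.}
Since $\Gamma$ is finitely presented, the kernel of $\pi_1(Y_0)\to\Gamma$ is normally generated by finitely many disjoint embedded circles, say $s$ of them. Attach $2$-handles to $Y_0\times[0,1]$ along these circles, with framings for which the spin structure extends. We get a manifold $W_1$ with $\pi_1(W_1)=\Gamma$, and
$$H_2(W_1;\Lambda)\xrightarrow{\ \cong\ }H_2(W_1,Y_0;\Lambda)\cong\Lambda^s.$$

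The infinite cyclic cover of $W_1$ has fundamental group $P$, and $H_2(P)=0$. By Hopf's theorem, every class of $H_2(W_1;\Lambda)$ is spherical. Moreover $W_1$ is obtained from its new boundary component $Y_1$ by attaching handles of index $n-1\geq4$. So a basis of $H_2(W_1;\Lambda)$ is represented by $2$-spheres in $Y_1$. As $n\geq5$, they can be taken embedded and disjoint. Their normal bundles have rank at least three and $Y_1$ is spin, so these bundles are trivial.

Attach $3$-handles along these spheres. We get an oriented manifold $W$ with boundary components $Y_0$ and $Y$. Its handle chain complex relative to $Y_0$ is an isomorphism $\Lambda^s\to\Lambda^s$. Tensoring it with $\Lambda/(t^d-1)$ gives
\begin{equation}\label{acyclic}
H_*(W^{(d)},Y_0^{(d)})=0\qquad\text{for every }d\geq1.
\end{equation}
Seen from $Y$, the handles of $W$ have index at least $n-2\geq3$. Hence $\pi_1(Y)=\pi_1(W)=\Gamma$.

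Put $B=B_0\cup_{Y_0}W$, a manifold with boundary $Y$. Since $Z$ is acyclic, $B_0^{(d)}$ has the homology of a circle, and by \eqref{acyclic} so does $B^{(d)}$. Since $\pi_1(Y_0)\to\pi_1(B_0)$ is onto, van Kampen's theorem shows that $\pi_1(Y)\to\pi_1(B)$ is onto. The same then holds for the $d$-fold covers.

\smallskip
\emph{The knot and its branched covers.}
Let $\gamma\subset Y$ be an embedded circle representing $(t,g)\in\Gamma$, with a tubular neighbourhood $S^1\times D^{n-1}$. Its preimage in $Y^{(d)}$ is a single circle $\gamma^{(d)}$, which represents $(t^d,g^d)$ and inherits a framing. Attach a $2$-handle to $B^{(d)}$ along $\gamma^{(d)}$. Call the result $C(d)$, and its boundary
$$M(d)=\bigl(Y^{(d)}\setminus S^1\times\operatorname{int}D^{n-1}\bigr)\cup\bigl(D^2\times S^{n-2}\bigr).$$
The circle $\gamma^{(d)}$ generates $H_1(B^{(d)})$, so $C(d)$ is acyclic. We have
$$\pi_1(M(d))=\bigl(\langle t^d\rangle\times P\bigr)\big/\langle\!\langle(t^d,g^d)\rangle\!\rangle,$$
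and $\pi_1(C(d))$ is a quotient of this group.

In $\pi_1(M(d))$ the central element $t^d$ equals $g^{-d}$. So this group is a quotient of $P$ in which $g^d$ is central. If $d$ is prime to $\ell$, it is trivial by Lemma~\ref{group}. In that case $C(d)$ is a contractible manifold of dimension $n+1\geq6$ with simply connected boundary. It is a disc by the $h$-cobordism theorem \cite{Mil65}, and $M(d)$ is diffeomorphic to $S^n$.

In particular $O=M(1)$ and $F=\{0\}\times S^{n-2}$ form a knot. Its meridian is parallel to $\gamma$, and so has exponent $1$ in $t$. Therefore $O(d)=M(d)$ for all $d$.

\smallskip
\emph{The cover of order $\ell$.}
The projection $\Gamma\to P$ gives a map $u\colon W\to BP$. On $Y_0$ it factors up to homotopy through the collapse $Y_0\to\Sigma$. With suitable orientations,
$$u_*[Y]=u_*[Y_0]=\phi_*[\Sigma]\neq0\quad\text{in }H_n(P;\Q).$$
The composite $Y^{(\ell)}\to Y\to BP$ sends $\gamma^{(\ell)}$ to $g^\ell=1$. So it extends over the trace of the surgery from $Y^{(\ell)}$ to $M(\ell)$. The resulting map $M(\ell)\to BP$ sends the fundamental class to $\ell\,\phi_*[\Sigma]\neq0$.
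\end{proof}

\subsection{Cyclic groups}

Periodic diffeomorphisms of spheres with knotted fixed sets were first obtained, as branched covers of knots, by C.~Giffen \cite{Gif66}; see also D.~Sumners \cite{Sum75}. The following theorem shows that such an action can need as many critical orbits as Proposition~\ref{upper} allows.

\begin{theorem}\label{main}
Let $m\geq2$, $n\geq5$ and $G=\Z/m$. There is a smooth action of $G$ on $S^n$, free outside a fixed set diffeomorphic to $S^{n-2}$, which is $G$-homotopy equivalent to a rotation and satisfies
$$\cat_G(S^n)=2\qquad\text{and}\qquad\Tub_G(S^n)=\Crit_G(S^n)=n+1.$$
\end{theorem}

\begin{proof}
Choose the prime $\ell\geq5$ so that it does not divide $m$, and let $(O,F)$ be the knot of Theorem~\ref{knot}. We take the action of $G$ on $O(m)\cong S^n$.

Let $U=\C\oplus\R^{n-2}$ be the tangent representation at a point of $F$. Collapsing the complement of a small invariant disc around this point gives a $G$-map $O(m)\to S^U$. It has degree $\pm1$ on $O(m)$, and also on $F$, which is the fixed set of every non-trivial subgroup. All these fixed sets are spheres, so the map is a $G$-homotopy equivalence by Theorem~\ref{whitehead}. Hence $\cat_G=2$ by Example~\ref{linear}.

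On the other hand $O(m)$ lies over $(O,F)$ by Example~\ref{over}, and $O(\ell)$ is essential. Proposition~\ref{lower} gives $n+1\leq\Tub_G\leq\Crit_G$, and Proposition~\ref{upper} gives $\Crit_G\leq n+1$.
\end{proof}

\begin{corollary}\label{allgroups}
Let $G$ be a non-trivial compact Lie group and $n\geq5$. There are $G$-homotopy equivalent closed $G$-manifolds $M$ and $M'$, of dimension $n+\dim G$, such that
$$\cat_G(M)=\cat_G(M')=\Crit_G(M')=2\qquad\text{and}\qquad\Crit_G(M)=n+1.$$
\end{corollary}

\begin{proof}
Choose a subgroup $H\subset G$ of prime order. Let $M$ and $M'$ be the manifolds $G\times_HS^n$ induced from the action of Theorem~\ref{main} and from the corresponding rotation. They are $G$-homotopy equivalent.

Restriction to the fibre $S^n$ is a bijection from $G$-invariant functions to $H$-invariant functions, and it induces a bijection on critical orbits. This gives both values of $\Crit_G$, and hence $\cat_G\leq2$. A closed manifold of dimension greater than $\dim G$ cannot be deformed into an orbit, so $\cat_G=2$.
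\end{proof}

In particular, the same failure affects every lower bound for $\Crit_G$ which depends only on the $G$-homotopy type. Any such bound is at most $2$ on $M'$, and therefore on $M$.

\subsection{The circle}

For the circle group $T$, the examples can also be taken to be homotopy spheres. The passage from a knot to a circle action below is the higher-dimensional form of a construction studied by P.~Pao \cite{Pao78} on $S^4$.

\begin{theorem}\label{circle}
For every $n\geq5$ there is a smooth action of $T$ on a homotopy $(n+1)$-sphere $M$ which is $T$-homotopy equivalent to a linear action, and which satisfies $\cat_T(M)=2$ and $\Crit_T(M)\geq n+1$.
\end{theorem}

\begin{proof}
Let $T$ act on $U=\C^2\oplus\R^{n-3}$ by $\lambda(z_1,z_2,x)=(\lambda^2z_1,\lambda^3z_2,x)$. The map
$$(z_1,z_2,x)\longmapsto\bigl(z_1^3\bar z_2^{\,2},\ |z_1|^2-|z_2|^2,\ x\bigr)$$
identifies $U/T$ with $\C\times\R^{n-2}$. The non-free orbits correspond to $\{0\}\times\R^{n-2}$, and the identification is a diffeomorphism elsewhere. So $S^U/T$ is an $n$-sphere in which the non-free orbits form an unknotted $(n-2)$-sphere.

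Let $E_0=S^1\times D^{n-1}$ be the exterior of this unknot. The principal $T$-bundle over $E_0$ is trivial, so $S^U=R\cup(T\times E_0)$, where $R$ is the preimage of the tubular neighbourhood. The manifold $R$ is simply connected, since $S^U$ is obtained from it by attaching cells of dimension at least $n-1$.

Let $E$ be the exterior of the knot $(O,F)$ of Theorem~\ref{knot}. Using $\partial E=S^1\times S^{n-2}=\partial E_0$, put
$$M=R\cup(T\times E).$$
By van Kampen's theorem, $\pi_1(M)$ is the quotient of $\pi_1(E)$ by the meridian, which is $\pi_1(O)=1$.

The identity of $\partial E$ extends to a map $E\to E_0$, because $H^1(E)\to H^1(\partial E)$ is onto. This map is a homology equivalence. With the identity of $R$ it defines a $T$-map $M\to S^U$, which is a homology equivalence by Mayer--Vietoris, hence a homotopy equivalence. It is the identity on the fixed set of each non-trivial subgroup. By Theorem~\ref{whitehead} it is a $T$-homotopy equivalence, so $\cat_T(M)=2$.

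The orbit space of $M$ is $O$, with $F$ as the set of non-free orbits, and the slice representations are those of $S^U$. They are $\R^n$ for the trivial group, $\C\oplus\R^{n-2}$ for $\Z/2$ and $\Z/3$, and $U$ for $T$. In each case the quotient is a chart. Thus $M$ lies over $(O,F)$, and Proposition~\ref{lower} applies.
\end{proof}

\appendix
\section{Quoted results}

The first result is used only for the upper bounds of Proposition~\ref{upper}.

\begin{theorem}[Takens {\cite[\S2]{Tak68}}]\label{smoothing}
Let $f$ be a continuous function on a neighbourhood of $0$ in $\R^n$, smooth and without critical points away from $0$. Then $f$ can be changed, in an arbitrarily small neighbourhood of $0$, into a smooth function with no critical point except possibly $0$.
\end{theorem}

The next one is the equivariant Whitehead theorem \cite[II.2]{tDi87}, combined with the existence of equivariant CW structures \cite{Ill83}.

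\begin{theorem}\label{whitehead}
An equivariant map between closed $G$-manifolds is a $G$-homotopy equivalence if it induces a homotopy equivalence on the fixed set of every closed subgroup.
\end{theorem}

We also need two facts about homology spheres.

\begin{theorem}[Kervaire \cite{Ker69}]\label{kervaire}
Let $n\geq5$. Every finitely presented superperfect group is the fundamental group of a smooth homology $n$-sphere. Every PL homology $n$-sphere admits a smooth structure.
\end{theorem}

\begin{theorem}[Hausmann, Hausmann--Vogel \cite{Hau76,HaVo78}]\label{hausmann}
Let $K$ be a finite connected complex with superperfect fundamental group, let $K^+$ be its plus construction, and let $n\geq5$. Every element of $\pi_n(K^+)$ is represented by $f^+\colon S^n\simeq\Sigma^+\to K^+$, for some PL homology $n$-sphere $\Sigma$ and some map $f\colon\Sigma\to K$.
\end{theorem}

The following consequence is known. Homology spheres of this kind are used, for instance, by A.~Nabutovsky and S.~Weinberger \cite{NaWe00}.

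\begin{corollary}\label{esssphere}
For every $n\geq5$ there is an essential smooth homology $n$-sphere.
\end{corollary}

\begin{proof}
By the Kan--Thurston theorem \cite{KaTh76}, in the finite form of \cite{BDH80}, there is a finite aspherical complex $K$ with the homology of $S^n$. Its fundamental group is superperfect and $K^+\simeq S^n$. Apply Theorem~\ref{hausmann} to a generator of $\pi_n(K^+)$. We get a homology sphere $\Sigma$ and a map $\Sigma\to K=B\pi_1(K)$ which is an isomorphism on $H_n$. By Theorem~\ref{kervaire}, $\Sigma$ can be smoothed.
\end{proof}

\end{document}
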